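\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\krk}[1]{\textup{K-rank}_{#1}}
\newcommand{\tens}[3]{[#1~#2~#3]}

\title{A Short Proof of Robust Uniqueness for Tensor Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Charikar and Vijayaraghavan showed that Kruskal's uniqueness theorem tolerates inverse polynomial error: under a robust rank condition, two bounded decompositions of nearly the same tensor have nearly the same terms. We give a short, self-contained proof of their theorem. It uses no permutation lemma, no induction and no generic vectors, and it never examines the conditioning of the competing decomposition.

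The proof projects along the mode of largest Kruskal rank. In the other two modes, the competing vectors then have expansions in the true vectors that are sparse enough to be unique, and a counting argument shows that each expansion has one term. The resulting bound is explicit and independent of the dimensions. It extends to tensors of every order, with an error that stays linear in the noise.
\end{abstract}

\section{Introduction}

The parameters of many latent variable models appear as the rank-one terms of a moment tensor. When the decomposition of that tensor is unique, the model is identifiable \cite{AMR09}. Samples only give an estimate of the tensor, however, so a bound on the sample size requires uniqueness to survive a perturbation. Bhaskara, Charikar and Vijayaraghavan \cite{BCV14} proved such a robust form of Kruskal's theorem, and deduced polynomial identifiability for multi-view mixtures, hidden Markov models and other families. This paper gives a simpler proof of their robust theorem.

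\subsection{Kruskal's Theorem and its Robust Form}

For matrices $A,B,C$ with columns $a_r,b_r,c_r$, write
\[
\tens ABC=\sum_{r=1}^R a_r\otimes b_r\otimes c_r .
\]
Suppose that any $k_A$ columns of $A$ are independent, and likewise for $k_B$ and $k_C$. Kruskal \cite{Kru77} proved that if
\begin{equation}\label{eq:kruskal}
k_A+k_B+k_C\ge 2R+2,
\end{equation}
then the tensor has no other decomposition with $R$ terms, apart from reordering and rescaling. In the robust form, independence is replaced by a lower bound on the least singular value.

\medskip
\noindent\textbf{Informal Theorem.} \emph{Let $\tens ABC$ be a bounded decomposition whose robust Kruskal ranks satisfy \eqref{eq:kruskal}. If a bounded decomposition $\tens{A'}{B'}{C'}$ with $R$ terms is within $\eps<1/K$ of it, then $A',B',C'$ are within $K\eps$ of $A,B,C$, up to scaling and a common permutation. Here $K$ is a polynomial in $R$ and in the length and conditioning bounds.}
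\medskip

The formal statement is Theorem~\ref{thm:three}, and Theorem~\ref{thm:higher} covers higher orders.

\paragraph{Where does the saving come from?}
The proof in \cite{BCV14} follows Kruskal's plan. It compares the large entries of $x^TC$ and $x^TC'$ by a case analysis with two thresholds, and deduces that $C'$ is well conditioned. It then proves a robust permutation lemma, by a downward induction that starts from a random test vector and uses sunflowers to stop the error from compounding. This is done for each mode, and a further argument reconciles the three permutations.

The induction is needed because a projection along the third mode is used to learn about the \emph{third} factor. What it reveals there are spans of $k_C-1$ columns, and two such large spans can intersect in more than the span of their common columns. We use the same projection to learn about the \emph{other two} factors. What it reveals there are spans of $R-k_C+1$ columns. If $k_C$ is the largest of the three ranks, this number is at most half of $k_A$ and of $k_B$, so these spans intersect exactly as their index sets do. All the intersections can then be taken at once.

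\subsection{Overview of the Proof}\label{sec:overview}

Here is the argument for $\eps=0$. Let $k_C$ be the largest rank and put $m=R-k_C+1$. Then \eqref{eq:kruskal} gives $k_A+k_B\ge R+m+1$ and $k_A,k_B\ge 2m$. By the first inequality, any $m+1$ true terms can be \emph{isolated}: suitable linear maps on the first two modes send them to $e_r\otimes e_r\otimes c_r$ and annihilate the other true terms.

\paragraph{Matching small spans.}
Choose a set $S$ of $m$ competing terms, and remove the other $k_C-1$ by projecting out their third factors. At least $m$ true terms survive, by the definition of $k_C$. At most $m$ survive, since isolating $m+1$ survivors would give a flattening of rank $m+1$. Comparing flattenings of the projected tensor, we see that the $m$ survivors and the terms in $S$ span the same space in the first mode, and also in the second.

\paragraph{Counting supports.}
Thus each $a'_s$ is a combination of at most $m$ columns of $A$, and each $b'_s$ of at most $m$ columns of $B$. These expansions are unique because $k_A,k_B\ge2m$. Call the set of indices used by the two expansions the support of $s$. Any $m$ supports together contain at most $m$ indices. All the supports together contain more than $m$, by isolation. If one support had two elements, it and $m-1$ others would cover $m+1$ indices, which is impossible. So every $a'_s\otimes b'_s$ is a multiple of some $a_r\otimes b_r$, and isolating single terms identifies $C'$.

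\medskip
When $\eps>0$ the same steps apply, and each loses a polynomial factor. The number of steps does not depend on $R$, so the total loss is polynomial.

\subsection{Related Work}

The only earlier proof of the robust theorem that we know is the one in \cite{BCV14}. The exact theorem has many proofs. Stegeman and Sidiropoulos \cite{SS07} and Landsberg \cite{Lan09} streamline Kruskal's argument and keep the permutation lemma. Rhodes \cite{Rho10} replaces that lemma by simultaneous diagonalization and induction on $R$. Lovitz and Petrov \cite{LP23} prove a more general theorem through ear decompositions of matroids. Algorithmic proofs appear in \cite{DD14,BSS26}. Blomenhofer and Lovitz \cite{BL26} use the irreducible components of a variety of low-rank slices, followed by a downward induction on spans. Sivan \cite{Siv26} obtains uniqueness, and a polynomial time algorithm in an algebraic model, from generic alternating contractions and a theorem of Lov\'asz. To our knowledge, none of these works gives a polynomial error bound.

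Several of our ingredients come from earlier work. Projecting out competing columns and bounding the rank of what remains is Kruskal's idea, and Lemma~\ref{lem:isolate} is a form of the Sylvester rank inequality used for that purpose. Annihilating complementary sets of terms in two modes, and comparing two expansions of one vector to show that a coefficient vanishes or is small, both occur in \cite{Rho10} and \cite{BCV14}. The closest precedent for our second step is in dictionary learning. Hillar and Sommer \cite{HS15} and, with noise, Garfinkle and Hillar \cite{GH19} pass from matching spans of $m$ columns to matching columns when any $2m$ columns are independent. The latter paper also uses the standard Lemma~\ref{lem:gap}. The reduction from higher orders to order three is due to Sidiropoulos and Bro \cite{SB00}, and was made robust in \cite{BCV14}. Our contribution is to observe that Kruskal's condition always places two of the modes in this sparse regime, and to build a direct robust proof on that observation. None of the cited results is assumed below.

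\section{Preliminaries and results}

\subsection{Notation}

All spaces are real and Euclidean. We write $\norm{\cdot}$ for the length of a vector or the operator norm of a matrix, and $\norm{\cdot}_F$ for the Frobenius norm. Two tensors are \emph{$\eps$-close} if their difference has Frobenius norm at most $\eps$. An \emph{$m$-set} is an $m$-element subset of $[R]=\{1,\dots,R\}$. The submatrix of $A$ with columns indexed by $S$ is $A_S$, and $\spn A_\emptyset=\{0\}$. A matrix is \emph{$\rho$-bounded} if its columns have length at most $\rho$.

\begin{definition}[Robust Kruskal rank \cite{BCV14}]
Let $A$ have $R$ columns and let $1\le k\le R$. We write $\krk{\tau}(A)\ge k$ if $\sigma_k(A_S)\ge1/\tau$ for every $k$-set $S$. Equivalently,
\begin{equation}\label{eq:sparse}
\norm g\le\tau\norm{Ag}\qquad\text{for every $g\in\R^R$ with at most $k$ nonzero entries.}
\end{equation}
\end{definition}

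For such $g$ we also have $\norm g_1\le\sqrt R\,\tau\norm{Ag}$. Moreover, every column of $A$ has length at least $1/\tau$, and every $A_S$ with $|S|\le k$ has a left inverse of norm at most $\tau$, namely its pseudoinverse.

Linear maps act on a tensor mode by mode: $(X\otimes Y\otimes Z)\tens ABC=\tens{XA}{YB}{ZC}$. This operation multiplies the Frobenius norm of any tensor by at most $\norm X\norm Y\norm Z$.

\paragraph{Normalization.} As in \cite{BCV14}, all conditioning bounds $\tau_\bullet$ and length bounds $\rho_\bullet,\rho'_\bullet$ are at least $1$. Increasing them only weakens the hypotheses.

\subsection{Statement of Results}

\begin{theorem}[Robust uniqueness]\label{thm:three}
Let $A,B,C$ have $R$ columns each and be $\rho_A$-, $\rho_B$- and $\rho_C$-bounded. Suppose that
\[
\krk{\tau_A}(A)\ge k_A,\quad \krk{\tau_B}(B)\ge k_B,\quad \krk{\tau_C}(C)\ge k_C,\quad k_A+k_B+k_C\ge2R+2 .
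\]
Let $A',B',C'$ have the same sizes and be $\rho'_A$-, $\rho'_B$- and $\rho'_C$-bounded. Put $\tau=\tau_A\tau_B\tau_C$, $\rho=\rho_A\rho_B\rho_C$ and $\rho'=\rho'_A\rho'_B\rho'_C$. Given $0<\eps'<1$, let
\[
\eps=\frac{\eps'}{10R^5\tau^4\rho^2(\rho')^2}.
\]
If $\tens{A'}{B'}{C'}$ is $\eps$-close to $\tens ABC$, then there are a permutation matrix $\Pi$ and diagonal matrices $\Lambda_A,\Lambda_B,\Lambda_C$ with $\Lambda_A\Lambda_B\Lambda_C=I$ and
\[
\norm{A'-A\Pi\Lambda_A}_F\le\eps',\qquad
\norm{B'-B\Pi\Lambda_B}_F\le\eps',\qquad
\norm{C'-C\Pi\Lambda_C}_F\le\eps' .
\]
\end{theorem}

This contains the main theorem of \cite{BCV14} (Theorem~2.6 in the arXiv version). There $\eps'/\eps$ is $R^6$ times one factor $\vartheta(\tau_\bullet,\rho_\bullet,\rho'_\bullet,n_\bullet)$ per mode, where $n_\bullet$ is the dimension and $\vartheta$ is some polynomial. By Theorem~\ref{thm:three}, one can take $\vartheta=3\tau_\bullet^4\rho_\bullet^2(\rho'_\bullet)^2$.

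\begin{theorem}[Higher orders]\label{thm:higher}
Let $\ell\ge3$. For $j\in[\ell]$, let $U^{(j)}$ and $V^{(j)}$ be $n_j\times R$ matrices that are $\rho_j$-bounded and $\rho'_j$-bounded respectively. Suppose that $\krk{\tau_j}(U^{(j)})\ge k_j$ and $\sum_jk_j\ge2R+\ell-1$. Put $\tau=\prod_j\tau_j$, $\rho=\prod_j\rho_j$ and $\rho'=\prod_j\rho'_j$. Given $0<\eps'<1$, let
\[
\eps=\frac{\eps'}{140R^{12}\tau^5\rho^2(\rho')^4}.
\]
If $\sum_r\bigotimes_j v^{(j)}_r$ is $\eps$-close to $\sum_r\bigotimes_j u^{(j)}_r$, then there are a permutation matrix $\Pi$ and diagonal matrices $\Lambda^{(j)}$ with
\[
\Big\|\prod_j\Lambda^{(j)}-I\Big\|_F\le\eps'
\qquad\text{and}\qquad
\big\|V^{(j)}-U^{(j)}\Pi\Lambda^{(j)}\big\|_F\le\eps'\quad\text{for all }j .
\]
\end{theorem}

The corresponding Theorem~2.7 of \cite{BCV14} takes $\eps$ proportional to $(\eps'/R)^{2^\ell}$. Here $\eps$ is linear in $\eps'$, and no exponent depends on $\ell$.

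\subsection{An auxiliary lemma}

Theorem~\ref{thm:three} needs one standard fact, that closeness of subspaces of equal dimension is symmetric. Two further lemmas, used only for higher orders, are in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:gap}
Let $U,V$ be subspaces with $\dim V\le\dim U$. If $\dist(u,V)\le\theta\norm u$ for all $u\in U$, then $\dist(v,U)\le\theta\norm v$ for all $v\in V$.
\end{lemma}
\begin{proof}
We may assume $\theta<1$. The orthogonal projection from $U$ to $V$ is then injective, hence onto. So a nonzero $v\in V$ is the projection of some $u\in U$. The angle between $u$ and $v$ has sine $\dist(u,V)/\norm u\le\theta$, and therefore $\dist(v,\R u)\le\theta\norm v$.
\end{proof}

\section{Proof of Robust Uniqueness}

Sections~\ref{sec:third} and~\ref{sec:finish} derive Theorem~\ref{thm:three} from a lemma on small spans, which is proved in Section~\ref{sec:span}. Section~\ref{sec:higher} treats higher orders.

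\subsection{Third Order Tensors}\label{sec:third}

Assume the hypotheses of Theorem~\ref{thm:three}. The statement is symmetric in the three modes, so let $k_C\ge k_A,k_B$, and put $m=R-k_C+1\ge1$. Then
\begin{equation}\label{eq:m}
k_A+k_B\ge R+m+1\qquad\text{and}\qquad R\ge k_A,k_B\ge 2m\ge m+1 .
\end{equation}
The first inequality restates \eqref{eq:kruskal}. Subtracting from it the bound $k_B\le k_C=R-m+1$ gives $k_A\ge 2m$, and similarly $k_B\ge2m$. We use three error levels:
\[
\theta=R^2\tau^2\rho\,\eps,\qquad
\delta=2R\tau\rho\,\theta,\qquad
\eta=5R^4\tau^3\rho^2\rho'\eps=\frac{\eps'}{2R\tau\rho'} .
\]
Note that $\eps+2R\rho'\delta\le\eta$.

\begin{lemma}[Isolation]\label{lem:isolate}
Let $J\subseteq[R]$ with $1\le|J|\le m+1$. There are matrices $X,Y$ with rows indexed by $J$, and with $\norm X\le\tau_A$ and $\norm Y\le\tau_B$, such that
\[
Xa_r=Yb_r=e_r\quad\text{for }r\in J,\qquad\qquad Xa_r\otimes Yb_r=0\quad\text{for }r\notin J .
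\]
\end{lemma}
\begin{proof}
By \eqref{eq:m}, the numbers $k_A-|J|$ and $k_B-|J|$ are nonnegative and sum to at least $R-|J|$. So we can split $[R]\setminus J$ into $I_A$ and $I_B$ with $|J\cup I_A|\le k_A$ and $|J\cup I_B|\le k_B$. Let $X$ and $Y$ consist of the rows indexed by $J$ of the pseudoinverses of $A_{J\cup I_A}$ and $B_{J\cup I_B}$. Then $X$ annihilates $A_{I_A}$ and $Y$ annihilates $B_{I_B}$.
\end{proof}

The main lemma says that, in the first two modes, any $m$ competing terms lie near the span of $m$ true terms.

\begin{lemma}[Small spans]\label{lem:span}
For every $m$-set $S$ there is an $m$-set $\phi(S)$ such that, for all $s\in S$,
\[
\dist(a'_s,\spn A_{\phi(S)})\le\theta\norm{a'_s}
\qquad\text{and}\qquad
\dist(b'_s,\spn B_{\phi(S)})\le\theta\norm{b'_s} .
\]
\end{lemma}

Fix such a map $\phi$, and define the \emph{support} of $s\in[R]$ to be
\[
N(s)=\bigcap_{S\ni s}\phi(S),
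\]
where $S$ ranges over the $m$-sets containing $s$. There may be exponentially many of these, but the intersection costs only one polynomial factor.

\begin{lemma}[Supports]\label{lem:support}
For every $s$ we have $\dist(a'_s,\spn A_{N(s)})\le\delta\rho'_A$ and $\dist(b'_s,\spn B_{N(s)})\le\delta\rho'_B$.
\end{lemma}
\begin{proof}
For each $m$-set $S\ni s$, choose $g^S\in\R^R$ that vanishes outside $\phi(S)$ and satisfies $\norm{a'_s-Ag^S}\le\theta\rho'_A$. Fix one of these vectors and call it $g$. If $r\notin N(s)$, then $g^S_r=0$ for some $S\ni s$. Since $g-g^S$ has at most $2m\le k_A$ nonzero entries, \eqref{eq:sparse} gives
\[
|g_r|\le\norm{g-g^S}\le\tau_A\norm{Ag-Ag^S}\le2\tau_A\theta\rho'_A .
\]
Now set the entries of $g$ outside $N(s)$ to zero. At most $m$ entries change, so the new vector $Ag$ is within $(1+2m\tau_A\rho_A)\theta\rho'_A\le\delta\rho'_A$ of $a'_s$. The proof for $b'_s$ is the same.
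\end{proof}

\subsection{Completing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\hat a_s$ and $\hat b_s$ be the orthogonal projections of $a'_s$ and $b'_s$ onto $\spn A_{N(s)}$ and $\spn B_{N(s)}$. By Lemma~\ref{lem:support}, substituting them moves each competing term by at most $2\rho'\delta$. Hence $\sum_s\hat a_s\otimes\hat b_s\otimes c'_s$ is $\eta$-close to $\tens ABC$.

Suppose $r\in J$ and $|J|\le m+1$, and let $x,y$ be the rows indexed by $r$ of the matrices in Lemma~\ref{lem:isolate}. Applying $x^T\otimes y^T\otimes I$ to the two tensors gives
\begin{equation}\label{eq:test}
\Big\|c_r-\sum_s\ip{x}{\hat a_s}\ip{y}{\hat b_s}\,c'_s\Big\|\le\tau_A\tau_B\eta=\frac{\eps'}{2R\tau_C\rho'} .
\end{equation}
Since $\norm{c_r}\ge1/\tau_C$, the sum in \eqref{eq:test} has length at least $1/(2\tau_C)$. In particular it is not zero.

\medskip
\noindent\textbf{Every support has at most one element.}
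Let $W=\bigcup_sN(s)$. If $|W|\le m$, choose $r\notin W$ and take $J=W\cup\{r\}$. Then $x$ is orthogonal to $\spn A_W$, which contains every $\hat a_s$, so the sum in \eqref{eq:test} is zero. This is impossible, and hence $|W|\ge m+1$.

Suppose that some $N(s)$ contains two elements. Add $m-1$ further elements of $W$, and for each of them choose a support containing it. We obtain $m+1$ elements covered by at most $m$ supports. But if $S$ is an $m$-set containing the indices of these supports, then they all lie in $\phi(S)$, which has only $m$ elements. This is a contradiction.

\medskip
\noindent\textbf{The permutation and the scalings.}
We can now write $\hat a_s=\alpha_sa_{\pi(s)}$ and $\hat b_s=\beta_sb_{\pi(s)}$ for a single map $\pi:[R]\to[R]$. (If $N(s)$ is empty, take $\alpha_s=\beta_s=0$ and any $\pi(s)$.) For $J=\{r\}$, the sum in \eqref{eq:test} is
\[
\sum_{s:\,\pi(s)=r}\alpha_s\beta_s\,c'_s .
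\]
It is nonzero for every $r$, so $\pi$ is onto and hence a permutation. The sum therefore has one term, and the bound on its length gives $|\alpha_s\beta_s|\ge1/(2\tau_C\rho'_C)$. Put $\gamma_s=1/(\alpha_s\beta_s)$. Multiplying \eqref{eq:test} by $|\gamma_s|$ gives
\[
\norm{c'_s-\gamma_sc_{\pi(s)}}\le\eps'/R .
\]
By Lemma~\ref{lem:support}, $\norm{a'_s-\alpha_sa_{\pi(s)}}$ and $\norm{b'_s-\beta_sb_{\pi(s)}}$ are at most $\delta\rho'\le\eta\le\eps'/R$ as well. The theorem follows with $\Pi e_s=e_{\pi(s)}$, $\Lambda_A=\diag(\alpha)$, $\Lambda_B=\diag(\beta)$ and $\Lambda_C=\diag(\gamma)$.
\end{proof}

\subsection{The Small Span Lemma}\label{sec:span}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $E=\tens ABC-\tens{A'}{B'}{C'}$, so that $\norm E_F\le\eps$. Let $P$ be the orthogonal projection with kernel $\spn\{c'_t:t\notin S\}$. Applied in the third mode, it annihilates all competing terms outside $S$. Put $w_r=\norm{Pc_r}$, and let $\phi(S)$ index the $m$ largest of these numbers, with ties broken arbitrarily. For this proof only, number the true terms so that $w_1\ge\dots\ge w_R$ and $\phi(S)=[m]$.

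\medskip
\noindent\textbf{At least $m$ terms survive.}
The vectors $c_m,\dots,c_R$ span a space of dimension $k_C$, while $\dim\ker P\le R-m=k_C-1$. So their span contains a unit vector $u=\sum_{r\ge m}g_rc_r$ orthogonal to $\ker P$. Hence
\begin{equation}\label{eq:large}
1=\norm{Pu}\le\norm g_1w_m\le\sqrt R\,\tau_C\,w_m .
\end{equation}

\noindent\textbf{At most $m$ terms survive.}
Take $X,Y$ from Lemma~\ref{lem:isolate} with $J=[m+1]$. Choose a unit vector $v\in\R^{m+1}$ orthogonal to the $m$ vectors $Xa'_s$, $s\in S$. The map $v^TX\otimes Y\otimes P$ annihilates every competing term, so it sends $E$ to $\sum_{r\le m+1}v_r\,e_r\otimes Pc_r$. These summands are orthogonal, and therefore
\begin{equation}\label{eq:small}
w_{m+1}\le\Big(\sum_{r\le m+1}v_r^2w_r^2\Big)^{1/2}\le\tau_A\tau_B\,\eps .
\end{equation}

\noindent\textbf{The spans agree.}
Let $Q$ be the orthogonal projection with kernel $\spn A'_S$. Fix $r\le m$ and let $y$ be row $r$ of $Y$. The map $Q\otimes y^T\otimes P$ also annihilates every competing term, and it sends $E$ to
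\[
Qa_r\otimes Pc_r+\sum_{i>m}\ip{y}{b_i}\,Qa_i\otimes Pc_i .
\]
This has norm at most $\tau_B\eps$. By the triangle inequality and \eqref{eq:small},
\[
\norm{Qa_r}\,w_m\le\tau_B\eps+(R-1)\tau_B\rho_B\rho_A\,w_{m+1}\le R\tau_A\tau_B^2\rho\,\eps .
\]
Together with \eqref{eq:large}, this shows that every $z=\sum_{r\le m}h_ra_r$ satisfies
\[
\dist(z,\spn A'_S)=\norm{Qz}\le\norm h_1\max_{r\le m}\norm{Qa_r}
\le\big(\sqrt R\,\tau_A\norm z\big)\big(\sqrt R\,\tau_C\big)\big(R\tau_A\tau_B^2\rho\,\eps\big)\le\theta\norm z .
\]
Since $\dim\spn A'_S\le m=\dim\spn A_{[m]}$, Lemma~\ref{lem:gap} gives the claim for $a'_s$. The set $\phi(S)$ was defined from the third mode alone, so exchanging the first two modes gives the claim for $b'_s$ with the same set.
\end{proof}

This completes the proof of Theorem~\ref{thm:three}.

\subsection{Higher Order Tensors}\label{sec:higher}

We divide the modes into three groups and apply Theorem~\ref{thm:three} once.

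\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Give a nonempty group $G\subseteq[\ell]$ the weight $d(G)=\min\{R-1,\sum_{j\in G}(k_j-1)\}$. The singletons have total weight at least $2R-1$. While there are four or more groups, merge the two lightest. If their weights sum to at most $R-1$, the total does not decrease. Otherwise the merged group has weight $R-1$, and any two of the other groups have combined weight at least $R$. So we end with three groups of total weight at least $2R-1$.

Let $A,B,C$ have the columns $\bigotimes_{j\in G}u^{(j)}_r$ for these three groups $G$, and form $A',B',C'$ from the $V^{(j)}$ in the same way. By Lemma~\ref{lem:kr}, the matrices $A,B,C$ have robust Kruskal ranks at least $d(G)+1$, and these sum to at least $2R+2$. Their conditioning bounds multiply to $R^{3/2}\tau$, while the length bounds still multiply to $\rho$ and $\rho'$. Our choice of $\eps$ therefore lets us apply Theorem~\ref{thm:three} with accuracy
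\[
\xi=\frac{\eps'}{14R\tau(\rho')^2}.
\]

Let $\pi$ be the resulting permutation. Fix $s$, and put $t=\bigotimes_ju^{(j)}_{\pi(s)}$ and $t'=\bigotimes_jv^{(j)}_s$. The three scalings multiply to $1$, so $t$ is obtained from $t'=a'_s\otimes b'_s\otimes c'_s$ by moving each factor by at most $\xi$. Since $\norm t_F\ge1/\tau$,
\[
\norm{t-t'}_F\le\rho'\big((1+\xi)^3-1\big)\le7\rho'\xi\le\frac{\eps'}{2R\rho'}\norm t_F .
\]
Lemma~\ref{lem:factors} now gives scalars $\lambda^{(j)}_s$ with
\[
\Big|\prod_j\lambda^{(j)}_s-1\Big|\le\frac{\eps'}R
\qquad\text{and}\qquad
\big\|v^{(j)}_s-\lambda^{(j)}_su^{(j)}_{\pi(s)}\big\|\le\frac{\eps'}R .
\]
Take $\Lambda^{(j)}=\diag(\lambda^{(j)}_1,\dots,\lambda^{(j)}_R)$.
\end{proof}

\section{Discussion and Open Questions}

We have not optimized the exponents. A more interesting issue is the length bound on the competing decomposition. Lemma~\ref{lem:span} does not use it, and it becomes essential to our argument only when the errors of the individual terms are added in Section~\ref{sec:finish}. Tensors satisfying \eqref{eq:kruskal} have border rank $R$ \cite{BL26}, which suggests that the bound may be unnecessary.

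\begin{question}
Normalize the columns of $A'$ and $B'$ to unit length. Does Theorem~\ref{thm:three} hold with $\eps'/\eps$ polynomial in $R,\tau,\rho$ and with no assumption on $C'$?
\end{question}

One can also ask for a similar proof of a robust form of the Lovitz--Petrov theorem \cite{LP23}. Their condition allows small Kruskal ranks, so the uniqueness of sparse expansions used in Lemma~\ref{lem:support} would need a substitute.

\begin{thebibliography}{AMR09}

\bibitem[AMR09]{AMR09}
E.~S. Allman, C.~Matias and J.~A. Rhodes.
Identifiability of parameters in latent structure models with many observed variables.
\emph{Ann. Statist.} 37, 2009.

\bibitem[BCV14]{BCV14}
A.~Bhaskara, M.~Charikar and A.~Vijayaraghavan.
Uniqueness of tensor decompositions with applications to polynomial identifiability.
\emph{COLT}, 2014. arXiv:1304.8087.

\bibitem[BL26]{BL26}
A.~Taveira Blomenhofer and B.~Lovitz.
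Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew decompositions.
arXiv:2608.21562, 2026.

\bibitem[BSS26]{BSS26}
V.~Bhargava, L.~J. Schulman and S.~Sivan.
An algorithmic proof of Kruskal's tensor decomposition theorem.
\emph{ICALP}, 2026. ECCC TR26-073.

\bibitem[DD14]{DD14}
I.~Domanov and L.~De~Lathauwer.
Canonical polyadic decomposition of third-order tensors: reduction to generalized eigenvalue decomposition.
\emph{SIAM J. Matrix Anal. Appl.} 35, 2014.

\bibitem[GH19]{GH19}
C.~J. Garfinkle and C.~J. Hillar.
On the uniqueness and stability of dictionaries for sparse representation of noisy signals.
\emph{IEEE Trans. Signal Process.} 67, 2019. arXiv:1606.06997.

\bibitem[HS15]{HS15}
C.~J. Hillar and F.~T. Sommer.
When can dictionary learning uniquely recover sparse data from subsamples?
\emph{IEEE Trans. Inform. Theory} 61, 2015. arXiv:1106.3616.

\bibitem[Kru77]{Kru77}
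J.~B. Kruskal.
Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics.
\emph{Linear Algebra Appl.} 18, 1977.

\bibitem[Lan09]{Lan09}
J.~M. Landsberg.
Kruskal's theorem.
arXiv:0902.0543, 2009.

\bibitem[LP23]{LP23}
B.~Lovitz and F.~Petrov.
A generalization of Kruskal's theorem on tensor decomposition.
\emph{Forum Math. Sigma} 11, 2023. arXiv:2103.15633.

\bibitem[Rho10]{Rho10}
J.~A. Rhodes.
A concise proof of Kruskal's theorem on tensor decomposition.
\emph{Linear Algebra Appl.} 432, 2010. arXiv:0901.1796.

\bibitem[SB00]{SB00}
N.~D. Sidiropoulos and R.~Bro.
On the uniqueness of multilinear decomposition of $N$-way arrays.
\emph{J. Chemometrics} 14, 2000.

\bibitem[Siv26]{Siv26}
S.~Sivan.
Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization.
arXiv:2609.13693, 2026.

\bibitem[SS07]{SS07}
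A.~Stegeman and N.~D. Sidiropoulos.
On Kruskal's uniqueness condition for the Candecomp/Parafac decomposition.
\emph{Linear Algebra Appl.} 420, 2007.

\end{thebibliography}

\appendix
\section{Auxiliary Lemmas for Higher Orders}\label{sec:aux}

The first lemma is the Khatri--Rao bound of \cite{SB00,BCV14}, stated for several factors at once.

\begin{lemma}\label{lem:kr}
Suppose $\krk{\tau_j}(U^{(j)})\ge k_j$ for $j\in G$. Let $M$ have the columns $\bigotimes_{j\in G}u^{(j)}_r$, $r\in[R]$, and put $\tau_G=\sqrt R\prod_{j\in G}\tau_j$. Then $\krk{\tau_G}(M)\ge\min\{R,\,1+\sum_{j\in G}(k_j-1)\}$.
\end{lemma}
\begin{proof}
Let $g$ have at most this many nonzero entries, and let $g_r$ be an entry of largest magnitude. Split the indices of the other nonzero entries into sets $I_j$, $j\in G$, with $|I_j|\le k_j-1$. Let $x_j$ be the row indexed by $r$ of the pseudoinverse of $U^{(j)}_{I_j\cup\{r\}}$. Then $\norm{x_j}\le\tau_j$ and $\ip{\bigotimes_jx_j}{Mg}=g_r$. Hence $\norm g\le\sqrt R\,|g_r|\le\tau_G\norm{Mg}$.
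\end{proof}

\begin{lemma}\label{lem:factors}
Let $t=\bigotimes_ju_j\ne0$ and $t'=\bigotimes_jv_j$ satisfy $\norm{t-t'}_F\le\kappa\norm t_F$, where $\kappa\le1/2$. Let $\lambda_ju_j$ be the orthogonal projection of $v_j$ onto $\R u_j$. Then $|\prod_j\lambda_j-1|\le\kappa$, and $\norm{v_j-\lambda_ju_j}\le2\kappa\norm{v_j}$ for all $j$.
\end{lemma}
\begin{proof}
The orthogonal projection of $t'-t$ onto $\R t$ is $(\prod_j\lambda_j-1)t$, which gives the first bound. For the second, project mode $j$ onto $u_j^\perp$. This annihilates $t$, so
\[
\frac{\norm{v_j-\lambda_ju_j}}{\norm{v_j}}\,\norm{t'}_F\le\kappa\norm t_F .
\]
The bound follows because $\norm{t'}_F\ge\norm t_F/2>0$.
\end{proof}

\end{document}
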